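# The short-range spectrum from long-range perturbation theory, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rong proposed to extract short-range CFT data from long-range perturbation theory by imposing $\Delta_T=D$, and confirmed this for two exponents of the O(N) model at low orders in $D=4-\epsilon$. We prove that the prescription is exact to all orders in $\epsilon$ and for every local operator, provided that it is applied to characteristic polynomials of the dilatation operator. It yields the Wilson–Fisher spectrum together with that of a generalized free field. In particular, the exponent $\omega$, for which the original prescription fails, is the sum of two long-range exponents. We compute the singlet double-twist dimensions at three loops for general $D$ and verify this sum rule through $\epsilon^3$. We also prove the prescription for multi-scalar and Yukawa theories.

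## 1 Introduction

Perturbation theory is one of the few tools that apply to almost any conformal field theory (CFT) with a Lagrangian. Usually one varies the dimension or the number of fields to reach weak coupling. One can instead keep both fixed and vary the kinetic term. For the O(N) model this leads to

$$
S=\int d^Dx\left[\tfrac12\,\phi_i(-\partial^2)^{s/2}\phi_i+\tfrac{\lambda}{8}(\phi_i\phi_i)^2\right],\qquad s=\frac{D+\delta}{2}. \tag{1.1}
$$

At small $\delta$ there is a weakly coupled long-range fixed point with $\Delta_\phi=(D-s)/2$ [2]. Sak located its crossover to the short-range CFT at $s=2-\eta$ [3], and Honkonen and Nalimov put this on a field-theoretic footing [4]. Behan, Rastelli, Rychkov and Zan proposed that the theory at the crossover is the short-range CFT together with a generalized free field $\chi$ [5]. This has been tested at large $N$ [6].

Rong turned the crossover into a method of calculation [1]. One computes the dimension of the leading spin-2 operator as a series in $\delta$, solves $\Delta_T(\delta)=D$, and evaluates the other series at the solution. In $D=4-\epsilon$ this was shown to reproduce $\eta$ through $\epsilon^3$ and $\nu$ through $\epsilon^2$. It gave the wrong $\omega$. The failure was attributed to operator mixing, whose resolution was left open, as was the extension to several multiplets.

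Since then, Fraser-Taliente has characterized local CFTs as extrema of the sphere free energy, taking the duality of [5] as an assumption [7]. Zheng has extended the series for $\Delta_{\phi^2}$ at $N=1$ to eight loops [8]. Sak's picture itself has been disputed near four dimensions [9].

We ask whether the Ward identity prescription is exact, and for which observables. The obstacle is that graphs of the $\delta$ expansion have poles at $D=4$ whose order grows with the number of loops. Since the crossover lies at $\delta\approx\epsilon$, arbitrarily high loops could contribute at a given order in $\epsilon$. We show that these poles cancel in suitable symmetric functions of the scaling dimensions, and that the prescription is exact for all such functions. The spectrum proposed in [5] comes out as a result.

The action with two kinetic terms and the double expansion that we use go back to [3,4], as does the location of the crossover. To our knowledge, the cancellation of poles, the all-orders validity of the Ward identity prescription for the whole spectrum, and the sum rule for $\omega$ are new.

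Section 2 treats the O(N) model, and Section 3 treats models with several multiplets and with fermions. The Feynman integrals are dealt with in the appendices. All statements concern formal perturbative series.

## 2 The O(N) vector model

We first collect the results. Write

$$
D=4-\epsilon,\qquad \kappa=2-s=\frac{\epsilon-\delta}{2}.
$$

The *level* of a local operator is its number of fields plus its number of derivatives. A *sector* consists of all operators with a given level and a given $O(D)\times O(N)$ representation, including descendants and evanescent operators. For each sector define

$$
P(x)=\prod_i\big(x-\Delta_i(D,\delta)\big),
$$

where the $\Delta_i$ are the usual long-range dimensions, expanded in $\delta$ at fixed $D<4$. We call a series in $\delta$ *regular* if each coefficient is holomorphic at $D=4$. A regular series can be re-expanded as a power series in $\epsilon$ and $\delta$.

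**Theorem 1.**

1. *In every sector, the coefficients of $P$ are regular.*
2. *Let $\eta(\epsilon)$ be the Wilson–Fisher exponent and $\delta_*=\epsilon-2\eta$. The leading spin-2 singlet $T$ and, for $N\ge2$, the leading spin-1 adjoint $J$ obey*
$$
\Delta_T-D=\tfrac12(\delta_*-\delta)\,U_T,\qquad \Delta_J-(D-1)=\tfrac12(\delta_*-\delta)\,U_J, \tag{2.1}
$$
*where $U_T,U_J$ are power series in $\epsilon,\delta$ with constant term 1. Each Ward identity therefore has the unique perturbative solution $\delta=\delta_*$.*
3. *At $\delta=\delta_*$ the correlators of the normalized field $\phi$ are those of the Wilson–Fisher CFT. The roots of $P$ are the dimensions, in the same sector, of the product of this CFT with a generalized free field $\chi_i$ of dimension $D-\Delta_\phi$. Here $\chi$ is assigned level 3.*

The operator $\phi^2$ and each leading-twist operator $[\phi\phi]_{0,\ell}$ is the only primary in its sector. Subtracting the descendants from the sum of the roots shows, by induction on $\ell$, that their dimensions are individually regular. For these operators and for $\phi$, the long-range series through $\delta^k$ thus gives the short-range dimension through $\epsilon^k$, for every $k$.

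The singlet scalars of level 4 are $\partial^2(\phi^2)$, $\phi^4$ and $[\phi\phi]_{1,0}$. Put

$$
\omega_1=\Delta_{\phi^4}-D,\qquad \omega_2=\Delta_{[\phi\phi]_{1,0}}-D.
$$

In the product theory the two primaries of this sector are $\phi^4$ and the marginal operator $\phi_i\chi_i$. Hence $\omega_1+\omega_2$ and $\omega_1\omega_2$ are regular, and to all orders

$$
\boxed{\ \omega_{\rm short}=(\omega_1+\omega_2)\big|_{\delta=\delta_*},\qquad (\omega_1\omega_2)\big|_{\delta=\delta_*}=0.\ } \tag{2.2}
$$

We will see that $\omega_1$ alone is not regular, which explains the failure found in [1].

### 2.1 A scheme that is uniform near $D=4$

Replace the kinetic kernel of (1.1) by $Z_L|p|^s+Z_S\,p^2$, and introduce renormalized couplings $u,w$ by

$$
Z_L=\mu^{\kappa}\frac{y}{\kappa},\qquad Z_S=\frac{w}{\kappa}+O(u^2),\qquad \lambda=\mu^\epsilon\big(u+O(u^2)\big),\qquad y\equiv\kappa-w. \tag{2.3}
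$$

We expand in both $u$ and $w$, using analytic regularization. At $\mu=1$ the free propagator is

$$
|p|^{\kappa-2}\sum_{k\ge0}(-w)^k\left(\frac{|p|^\kappa-1}{\kappa}\right)^k. \tag{2.4}
$$

The counterterms, denoted $O(u^2)$ in (2.3), are fixed by conditions on the one-particle irreducible (1PI) functions. We require $\Gamma^{(2)}=\mu^2$ at $|p|=\mu$, and $\Gamma^{(4)}=\mu^\epsilon u$ at a symmetric point of scale $\mu$.

Renormalized operators $[O_i]$ are defined by momentum subtraction as well. We allow counterterms from the *whole sector*, including those that are not needed at fixed $D<4$. Their 1PI functions are denoted $\Gamma_i^{(k)}$.

A series in $u,w$ will be called regular if each coefficient is holomorphic at $\epsilon=\kappa=0$. The following lemma is proved in Appendix A.

**Lemma.** *At non-exceptional momenta, all $\Gamma^{(k)}$ and $\Gamma^{(k)}_i$ are regular. Under the formal substitution $w=\kappa$, that is $y=0$, they become the momentum-subtracted functions of the local theory in $D=4-\epsilon$.*

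A rescaling of the field multiplies $(Z_L,Z_S,\lambda)$ by $(t,t,t^2)$ and $\Gamma^{(k)}$ by $t^{k/2}$. We therefore define $\mathcal D=\mu\partial_\mu+\beta_u\partial_u+\beta_w\partial_w$ and a function $h$ by

$$
\mathcal DZ_L=hZ_L,\qquad \mathcal DZ_S=hZ_S,\qquad \mathcal D\lambda=2h\lambda. \tag{2.5}
$$

These three equations determine $h,\beta_u,\beta_w$ order by order. Making the $[O_i]$ dimensionless with powers of $\mu$, we obtain

$$
\left(\mathcal D-\tfrac k2h\right)\Gamma^{(k)}=0,\qquad \left(\mathcal D-\tfrac k2h\right)\Gamma_i^{(k)}=-\sum_j\boldsymbol\Delta_{ij}\,\Gamma_j^{(k)}. \tag{2.6}
$$

At a fixed point, $\Delta_\phi=(D-2+h)/2$ and the eigenvalues of $\boldsymbol\Delta$ are the scaling dimensions.

Now evaluate (2.6) at the subtraction points. For $k=2$ this gives $h=2-p\partial_p\Gamma^{(2)}/\mu^2$. For $k=4$ it gives $\beta_u=(2h-\epsilon)u+\mu^{-\epsilon}\sum p\cdot\partial_p\Gamma^{(4)}$. Together with the first equation of (2.5), we find

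$$
h=y+u^2H(u,w),\qquad \beta_u=(2h-\epsilon)u+u^2B(u,w),\qquad \beta_w=y(\kappa-h). \tag{2.7}
$$

By the Lemma, $H$ and $B$ are regular. At the origin, $B$ is the one-loop coefficient $(N+8)/16\pi^2$.

In the same way, the subtraction conditions project each $\Gamma_j$ onto its tree-level vertex. These vertices are linearly independent, so applying the projection to (2.6) shows that $\boldsymbol\Delta(u,w)$ is regular.

### 2.2 Relation to the $\delta$ expansion

Consider the fixed point with $h=\kappa$ and $u\neq0$. By (2.7) it solves

$$
w=u^2H(u,w),\qquad uB(u,w)=\delta. \tag{2.8}
$$

Since $B$ is nonzero at the origin, iteration gives a unique solution $u_*=O(\delta)$, $w_*=O(\delta^2)$, and both series are regular. We must show that this is the fixed point of (1.1).

The model (1.1) is the curve $Z_S=0$, which has the form $w=W(u)=\sum_{k\ge2}W_ku^k$. By (2.5) the flow preserves this curve, so $\beta_w=W'\beta_u$. Explicitly,

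$$
(\kappa-W)(W-u^2H)=uW'\left(-\delta-2W+2u^2H+uB\right).
$$

At order $u^k$, this expresses $(\kappa+k\delta)W_k$ as a polynomial in the lower $W_j$ with holomorphic coefficients. For fixed small $\epsilon\ne0$, the $W_k$ are therefore finite at $\delta=0$.

It follows that all renormalized functions, restricted to the curve, are finite as $\delta\to0$ at fixed $D$. They define an ordinary renormalization scheme for (1.1). It differs from any other scheme by finite redefinitions of the coupling and the operators, which do not change scaling dimensions.

At the fixed point of this scheme $\beta_u=0$, and so $\beta_w=0$. At fixed $D$ the series $y=\epsilon/2+O(\delta)$ is nonzero, which forces $h=\kappa$. The fixed point thus solves (2.8) and equals $(u_*,w_*)$. Consequently

$$
P(x)=\det\big(x-\boldsymbol\Delta(u_*,w_*)\big),
$$

and the right side is regular. This proves part 1. The poles at $D=4$ belong to the curve $W(u)$, and they disappear at its endpoint.

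### 2.3 Imposing the Ward identity

The series $y_*=\kappa-w_*=\frac12(\epsilon-\delta)+O(\delta^2)$ has a unique formal zero $\delta=\epsilon+O(\epsilon^2)$. By the Lemma, the correlators and RG functions at this zero are those of the local theory. There $u_*$ is a nonzero root of the local beta function, so it is the Wilson–Fisher coupling. The condition $h=\kappa$ then reads $\eta=\kappa$, which identifies the zero as $\delta_*=\epsilon-2\eta$.

The local theory has a conserved stress tensor and a conserved current. Hence the regular series $\Delta_T-D$ and $\Delta_J-(D-1)$ vanish at $\delta=\delta_*$, and are divisible by $\delta_*-\delta$. Neither has a one-loop correction, so both equal $\kappa+O(\delta^2)$. This fixes the constant terms in (2.1), and proves part 2 and the first claim of part 3.

Note that $y_*/\kappa$ is the coefficient of the nonlocal term in the action when the exact propagator is normalized to $\mu^{-\kappa}|p|^{-s}$. Its vanishing is the criterion that underlies $F$-extremization [7]. That criterion and the two Ward identities are therefore equivalent to all orders.

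### 2.4 The spectrum at the crossover

At $\delta_*$, the matrix $\boldsymbol\Delta$ is the Wilson–Fisher mixing matrix of all polynomial operators, including those that vanish by the equation of motion. Its eigenvalues follow from the standard treatment of such operators [10].

Let $E_i=\delta S/\delta\phi_i$, where $S$ is the local action with its counterterms. Every derivative of $\phi$ decomposes uniquely into a traceless derivative of $\phi$ and derivatives of $\partial^2\phi$. Since $E=-\partial^2\phi+O(u)$, a basis of operators is given by

$$
X(E)\,[O_A]. \tag{2.9}
$$

Here $X$ is any monomial in $E$ and its derivatives, and $O_A$ is any monomial in traceless derivatives of $\phi$.

Insert (2.9) in the path integral with a source $j$ for $\phi$. Integration by parts replaces each $E$ by $j$, because the remaining terms contain $\delta^{(D)}(0)$ or its derivatives, which vanish in dimensional regularization. Since $j=\delta\Gamma/\delta\phi$, the 1PI generating functionals satisfy

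$$
\Gamma_{X(E)[O_A]}=X\!\left(\frac{\delta\Gamma}{\delta\phi}\right)\Gamma_{[O_A]}. \tag{2.10}
$$

The operators (2.9) are thus finite, and we may compute $\boldsymbol\Delta$ in this basis.

At the fixed point, $\delta\Gamma/\delta\phi$ scales with dimension $D-\Delta_\phi$. A dilatation maps $[O_A]$ to $\sum_B\Delta^{\rm WF}_{AB}[O_B]$ plus terms containing $E$. The eigenvalues of $\Delta^{\rm WF}$ are, by definition, the Wilson–Fisher dimensions.

By (2.10) and the Leibniz rule, $\boldsymbol\Delta$ is block triangular with respect to the number of factors of $E$. If $X$ has $m$ such factors and $m'$ derivatives, its diagonal block is

$$
m(D-\Delta_\phi)+m'+\Delta^{\rm WF}.
$$

This is the dilatation operator on the products $X(\chi)\,O_A$ with $\chi$ a generalized free field. The proof of Theorem 1 is complete. ∎

### 2.5 The exponent $\omega$, a three-loop check

Define

$$
b=\frac{2(5N+22)}{(N+8)^2},\qquad c=\frac{N+2}{2(N+8)^2},\qquad \alpha=2\psi(\tfrac D4)-\psi(\tfrac D2)-\psi(1).
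$$

In Appendix B we show that, for generic $D$, the singlet operators $[\phi\phi]_{n,\ell}$ with $\ell$ even and $n+\ell>0$ have dimension

$$
\Delta_{n,\ell}=2\Delta_\phi+2n+\ell-6c\,C_{n,\ell}\,\delta^2\left(1+\Xi_{n,\ell}\,\delta\right)+O(\delta^4), \tag{2.11}
$$

where

$$
C_{n,\ell}=\frac{(-1)^n\,\Gamma(\frac D2)^2\,\Gamma(n+\ell)}{n!\,\Gamma(\frac D2-n)\,\Gamma(\frac D2+n+\ell)},
$$

$$
\begin{aligned}
\Xi_{n,\ell}={}&-2b\alpha+\psi(\tfrac D4)-\tfrac12\left[\psi(n+\ell)+\psi(\tfrac D2-n)\right]\\
&+\tfrac23\left[\psi(\tfrac D4-n)+\psi(\tfrac D4+n+\ell)-\psi(1)-\psi(\tfrac D2)\right].
\end{aligned}
$$

Earlier results cover two loops for general $D$ and three loops for the $D=2$ Ising case [11], and three loops for $(n,\ell)=(0,2)$ [1]. Equation (2.11) agrees with the last of these, and $\Delta_{0,2}=D$ gives

$$
\delta_*=\epsilon-2c\,\epsilon^2-2c\left(2b-4c-\tfrac14\right)\epsilon^3+O(\epsilon^4). \tag{2.12}
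$$

(The series printed in [1] is (2.12) with $\epsilon\to2\epsilon$. The two-loop formula for general $n$ quoted there differs from ours. The calculation below tests ours at $n=1$.)

For $(n,\ell)=(1,0)$ we get

$$
\omega_2=\kappa+6c\,\frac{D-2}{D}\,\delta^2\left[1+\left(\left(\tfrac76-2b\right)\alpha+\frac{32}{3D(4-D)}+\frac1{D-2}\right)\delta\right]+O(\delta^4). \tag{2.13}
$$

The three-loop beta function of Benedetti, Gurau and Harribey [12] gives $\omega_1=\delta+b\alpha\,\delta^2+\omega_{1,3}\,\delta^3+O(\delta^4)$, with

$$
\begin{aligned}
\omega_{1,3}=-2b^2\alpha^2+\frac{2}{(N+8)^3}\Big[&\tfrac14(35N^2+586N+1728)\,\alpha^2+\tfrac14(192+54N-3N^2)\,\theta\\
&+(N+2)(N+8)\,\sigma+(5N+22)\,\alpha_{I_4}\Big].
\end{aligned}
$$

Here $\theta=\psi'(1)-\psi'(\frac D2)$, $\sigma=\Gamma(-\frac D4)\Gamma(\frac D2)^2/\Gamma(\frac{3D}4)$, and $\alpha_{I_4}$ is their tetrahedron constant. Near four dimensions,

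$$
\alpha=-1-\tfrac\epsilon2+\dots,\qquad \theta=1+\dots,\qquad \sigma=-\tfrac2\epsilon-\tfrac34+\dots,\qquad \alpha_{I_4}=12\zeta(3)+\dots
$$

With $\rho=\left[16(N^2+20N+60)+24(5N+22)\zeta(3)\right]/(N+8)^3$, the two exponents become

$$
\begin{aligned}
\omega_1&=\delta-b\left(1+\frac\epsilon2\right)\delta^2+\left(-\frac{8c}{\epsilon}+\rho-2b^2-3c\right)\delta^3+\dots,\\
\omega_2&=\frac{\epsilon-\delta}2+3c\left(1-\frac\epsilon4\right)\delta^2+\left(\frac{8c}{\epsilon}+6bc-2c\right)\delta^3+\dots
\end{aligned} \tag{2.14}
$$

Each has a pole, and the poles cancel in the sum, as Theorem 1 requires. Substituting (2.12) into the sum gives

$$
\begin{aligned}
\omega_{\rm short}&=\epsilon-(b-2c)\epsilon^2+\left[\rho-2(b-2c)^2-\tfrac12(b+11c)\right]\epsilon^3+O(\epsilon^4)\\
&=\epsilon-\frac{3(3N+14)}{(N+8)^2}\epsilon^2\\
&\quad+\frac{33N^3+538N^2+4288N+9568+96(N+8)(5N+22)\zeta(3)}{4(N+8)^4}\epsilon^3+O(\epsilon^4).
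\end{aligned}
$$

This is the known three-loop Wilson–Fisher exponent [13], obtained here from long-range data alone.

### 2.6 Level repulsion

The resummed curves for $\omega_1$ and $\omega_2$ in [1] cross, and it was suggested there that the true levels repel. Near $D=4$ we can confirm this. The discriminant is regular by Theorem 1, so its terms of total degree at most three in $\epsilon,\delta$ are fixed by (2.14):

$$
(\omega_1-\omega_2)^2=\left[\tfrac12(3\delta-\epsilon)-(b+3c)\delta^2\right]^2+16c\,\delta^3+(\text{degree}\ge4).
$$

For small $\epsilon$ this is positive throughout $0\le\delta\le\delta_*$. The levels come closest at $\delta=\epsilon/3+O(\epsilon^2)$, where

$$
|\omega_1-\omega_2|_{\min}=\frac{\sqrt{8(N+2)}}{N+8}\left(\frac\epsilon3\right)^{3/2}\big(1+O(\epsilon)\big).
$$

The level that starts as $\phi^4$ at $\delta=0$ therefore ends as the marginal operator $\phi\chi$. The level that starts as $[\phi\phi]_{1,0}$ ends as the short-range $\phi^4$.

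## 3 Models with several multiplets and with fermions

Consider multiplets $a=1,\dots,r$ of scalars or fermions, with all the quartic and Yukawa couplings $u_i$ that the symmetry allows. We assume that the symmetry permits one kinetic term per multiplet and no mixed ones, and that no $\gamma^5$ appears. The long-range model is obtained by multiplying each local kinetic kernel by $|p|^{-\kappa_a}$. At fixed $D$ it is weakly coupled near $\Delta_\phi=D/4$, $\Delta_\psi=3D/8$.

There are now $r$ parameters to fix. It was proposed in [1] to supplement $\Delta_T=D$ with the Ward identities for OPE coefficients, which for scalars read $C_{aaT}/C_{bbT}=\Delta_a/\Delta_b$. We use their integrated form. For a null vector $z$, it says that $T_{zz}$ can be normalized so that its zero-momentum 1PI vertex with two fields of type $a$ is

$$
\Gamma_{T,a}(p)=(z\cdot p)(z\cdot\partial_p)\,\Gamma^{(2)}_a(p)\qquad\text{for all }a. \tag{3.1}
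$$

Introduce $w_a$ and $y_a=\kappa_a-w_a$ for each multiplet as in (2.3). The Lemma still applies, and Section 2.1 gives regular RG functions with

$$
h_a=y_a+O(u^2),\qquad \beta_{w_a}=y_a(\kappa_a-h_a).
$$

The argument of Section 2.2 also carries over. The denominators become $\kappa_a+\sum_ik_i\delta_i$, where $\delta_i$ is the mass dimension of the long-range coupling $u_i$. They are nonzero at $\delta_i=0$, since there $\kappa_a=\epsilon/2$ for scalars and $\epsilon/4$ for fermions. The fixed points of the long-range expansion therefore solve

$$
\beta_{u_i}=0,\qquad h_a=\kappa_a. \tag{3.2}
$$

We call a formal solution perturbative if $u_i,w_a,\kappa_a$ vanish with $\epsilon$.

**Theorem 2.** *A perturbative solution of (3.2) has a singlet spin-2 operator of dimension $D$ obeying (3.1) if and only if all $y_a=0$. These solutions are exactly the perturbative fixed points of the local theory, with $\kappa_a$ equal to twice the local anomalous dimension of the field $a$.*

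*Proof.* Modulo total derivatives, there is one singlet spin-2 operator $T_b$ of canonical dimension four per multiplet. Renormalize these by requiring

$$
\Gamma_{T_b,a}=\delta_{ab}\,(z\cdot p)(z\cdot\partial_p)\Gamma_a^{(2)}\qquad\text{at }|p|=\mu,
$$

taking the trace with $\gamma\cdot p$ for fermions. This differs from plain momentum subtraction by the invertible regular factors $1-h_a/2$ for scalars and $1-h_a$ for fermions. The mixing matrix is thus regular.

The only operator that can obey (3.1) is $T=\sum_bT_b$. It has dimension $D$ precisely when

$$
F_a\equiv\sum_b(\boldsymbol\Delta-D)_{ba}=0\qquad\text{for all }a.
$$

At $y=0$ the theory is local. Inserting its stress tensor amounts to the infinitesimal change $p\to p+t\,z(z\cdot p)$ in all propagators. This change has unit Jacobian, so (3.1) holds for all $p$ and all $u$. Hence $T$ is the stress tensor, which is RG invariant, and $F_a$ vanishes identically at $y=0$.

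It follows that $F_a=\sum_bM_{ab}\,y_b$, with $M$ a power series in $\epsilon,\kappa,u,y$. At $u=0$ we have $h_a=y_a$, and the normalization factors contribute terms proportional to $\beta_{w_a}$, so that

$$
F_a=y_a+O\big(y_a(\kappa_a-y_a)\big).
$$

Thus $M$ equals the identity at the origin and is invertible, and $F=0$ is equivalent to $y=0$. At $y=0$, equations (3.2) are the local fixed-point equations together with the stated values of $\kappa_a$. ∎

For scalar theories with $s_a=(D+\gamma_a\delta)/2$ and $\gamma_1=1$, as in [1], the solution is $\gamma_a\delta=\epsilon-2\eta_a(\epsilon)$ to all orders. It is unique on any branch whose one-loop stability matrix is invertible, because the local fixed point is then unique. The Gross–Neveu–Yukawa model is the case $r=2$ with one scalar and one fermion multiplet.

## 4 Discussion

The Ward identity prescription reproduces the entire short-range spectrum to all orders in $\epsilon$, once operators that are degenerate in four dimensions are treated together. Three questions remain open.

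1. *Resummation in $D=3$.* We have not addressed summability, and we offer no new numerical estimates. Our results suggest resumming symmetric functions such as $\omega_1+\omega_2$, which do not have the square-root branch points of the avoided crossing.

2. *Correlators of $\chi$.* We have shown that $\chi$ contributes to the spectrum as a generalized free field. Showing that its normalized correlators are Gaussian and decouple requires several operator insertions and higher orders in $y$.

3. *Four-fermion models.* The Gross–Neveu and Thirring expansions of [1] are not perturbatively connected to a local theory near $D=4$, so our proof does not cover them. A version of Section 2.1 in the $1/N$ expansion might do so.

## Appendix A: Proof of the Lemma

Set $\mu=1$. Let $G$ be a 1PI graph with at most one operator vertex. Give each line $e$ an independent propagator $|p|^{\tau_e-2}$, times $\gamma\cdot p$ for a fermion, and call the amplitude $I_G(\epsilon,\tau)$. For a subgraph $\gamma$, let $L_\gamma$ be its number of loops and $d_\gamma$ its degree of divergence at $\epsilon=\tau=0$.

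We use the standard description of the singularities of analytically regularized integrals [14]. Near $\epsilon=\tau=0$, at non-exceptional Euclidean momenta:

- $I_G$ is meromorphic. Its poles are simple and lie on the hyperplanes $L_\beta\,\epsilon=\sum_{e\in\beta}\tau_e$, where $\beta$ is a 1PI subgraph with no cut vertex and $d_\beta\ge0$.
- At a generic point of such a hyperplane, the residue of $I_\beta$ is a homogeneous polynomial of degree $d_\beta$ in its external momenta. The residue of $I_G$ is obtained by shrinking $\beta$ to a vertex carrying this polynomial.

There are no infrared poles, because every vertex at which no momentum enters has dimension four. This includes counterterm vertices and the zero-momentum insertions of Section 3. Scaleless graphs vanish. They have positive degree and no external momentum, so their ultraviolet residues vanish as well.

For $d_\gamma\geq0$, let $t_\gamma$ be a linear projection onto homogeneous polynomials of degree $d_\gamma$. For two- and four-point graphs it is given by evaluation at the normalization point. For operator graphs, interpolate each scalar form factor at finitely many generic momentum configurations and average over permutations of the legs. The momentum-subtracted amplitude is given by the forest formula [15],

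$$
R_G=\sum_{\mathcal F}\ \prod_{\gamma\in\mathcal F}(-t_\gamma)\,I_G.
$$

The sum is over sets of 1PI subgraphs with $d_\gamma\ge0$ that are pairwise nested or disjoint. As usual, summing over graphs turns these subtractions into local counterterms.

*$R_G$ is holomorphic at the origin.* The term labelled by $\mathcal F$ is built from the reduced graphs $\gamma/\mathcal F$, for $\gamma\in\mathcal F\cup\{G\}$, in which the maximal elements of $\mathcal F$ strictly inside $\gamma$ are shrunk to vertices. Different reduced graphs share no lines. The term therefore has only simple poles, one for each divergent subgraph $\beta$ without a cut vertex in a reduced graph.

Restore the shrunk vertices of $\beta$ to obtain a subgraph $\hat\beta\subset G$. Then $\mathcal F\cup\{\hat\beta\}$ is again a forest. Pair the forest that does not contain $\hat\beta$ with the forest obtained by adding it. In the first, the residue contains the polynomial $\operatorname{Res}I_\beta$. In the second it contains

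$$
-t_{\hat\beta}\operatorname{Res}I_\beta=-\operatorname{Res}I_\beta,
$$

and all other factors are the same. Every residue thus cancels. Any remaining singularities lie on intersections of hyperplanes, which have codimension at least two, and so they are removable.

*From $R_G$ to the model.* By (2.4), the renormalized amplitude of our model is obtained by applying

$$
\sum_{k\ge0}(-w\nabla)^k,\qquad \nabla f(\tau)=\frac{f(\tau+\kappa)-f(\tau)}{\kappa},
$$

to each variable $\tau_e$ of $R_G$ and then setting $\tau_e=\kappa$. The difference quotient preserves holomorphy, which proves regularity.

For $w=\kappa$, the operator equals $(1+\kappa\nabla)^{-1}=e^{-\kappa\partial_\tau}$ as a formal series in $\kappa$. The result is then $R_G(\epsilon,0)$, the subtracted amplitude of the local theory. ∎

## Appendix B: Double-twist operators at three loops

Write $d=D/2$, $e=\delta/2$ and $\xi=s/2$, and absorb a factor $(4\pi)^{-d}$ into $\lambda$. We need only the standard one-loop formula, for $z^2=0$:

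$$
\int\frac{d^Dk}{\pi^{d}}\frac{(z\cdot k)^\ell}{(k^2)^{a}\,((p-k)^2)^{a'}}=G_\ell(a,a')\,\frac{(z\cdot p)^\ell}{(p^2)^{a+a'-d}},
$$

$$
G_\ell(a,a')=\frac{\Gamma(d-a+\ell)\,\Gamma(d-a')\,\Gamma(a+a'-d)}{\Gamma(a)\,\Gamma(a')\,\Gamma(2d-a-a'+\ell)}.
$$

In terms of the position-space propagator $\mathcal C$, the loop corrections to $\Gamma^{(2)}$ through three loops are

$$
-\tfrac12(N+2)\lambda^2\,\mathcal C^3+\tfrac14(N+2)(N+8)\lambda^3\,\mathcal C\,(\mathcal C^2*\mathcal C^2).
$$

Modulo total derivatives, $[\phi\phi]_{n,\ell}$ has the vertex $(z\cdot p)^\ell(p^2)^n$. For generic $D$ it does not mix with other primaries. Its zero-momentum insertion is obtained by varying one propagator in the expression above. Insertions into tadpoles are scaleless with positive degree, and vanish.

Put $a=2\xi-n$ and $\mathcal B=G_0(\xi,\xi)$. The vertex divided by its tree value is

$$
V=1+\tfrac32(N+2)\lambda^2X_2\,|p|^{-2\delta}-\tfrac14(N+2)(N+8)\lambda^3(X_3+4X_3')\,|p|^{-3\delta},
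$$

$$
X_2=\mathcal B\,G_\ell(a,e),\qquad X_3=\mathcal B^2G_\ell(a,2e),\qquad X_3'=\mathcal B\,G_\ell(a,\xi)\,G_\ell(a+\xi-d+e,\xi).
$$

We expand using $\Gamma(ke-n)=\frac{(-1)^n}{n!\,ke}\left[1+ke\,\psi(n+1)+\dots\right]$. With $Q=\psi(n+1)+\psi(d+n+\ell)$, and up to relative $O(\delta^2)$,

$$
\frac{X_2}{\delta\,\mathcal B^2}=\frac{C_{n,\ell}}4(1+\delta\Phi),\qquad \Phi=Q-\psi(1)-\psi(d)+\psi(\tfrac d2)-\tfrac12\psi(n+\ell)-\tfrac12\psi(d-n),
$$

$$
\frac{X_3}{\mathcal BX_2}=\tfrac43\Big[1+e\big(Q-\psi(1)-\psi(d)\big)\Big],
$$

$$
\frac{X_3'}{\mathcal BX_2}=\tfrac23\Big[1+e\big(Q-\psi(\tfrac d2-n)-\psi(\tfrac d2+n+\ell)\big)\Big].
$$

Hence $X_3+4X_3'=4\mathcal BX_2(1+e\Psi)$, where

$$
\Psi=Q-\tfrac13\left[\psi(1)+\psi(d)\right]-\tfrac23\left[\psi(\tfrac d2-n)+\psi(\tfrac d2+n+\ell)\right].
$$

In terms of $x=\frac12(N+8)\,\delta\,\mathcal B\,\lambda\,|p|^{-\delta}$, the anomalous dimension is

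$$
p\partial_p\log V=-6c\,C_{n,\ell}\,(1+\delta\Phi)\,x^2\left[1-\frac{2x}{\delta}(1+e\Psi)\right]+O(x^4).
$$

Introduce the renormalized coupling by $x=g+g^2/\delta+O(g^3)$. The pole cancels, leaving $-6c\,C_{n,\ell}(1+\delta\Phi)\,g^2(1-\Psi g)$.

In this normalization the two-loop beta function is $-\delta g+g^2+b\alpha\,g^3$ [2,12], so $g_*=\delta-b\alpha\,\delta^2+O(\delta^3)$. This gives (2.11) with $\Xi_{n,\ell}=\Phi-\Psi-2b\alpha$.
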